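\documentclass[a4paper,10pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[top=20truemm,bottom=20truemm,left=20truemm,right=20truemm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}

\title[Boundary regularity of Bingham flows]{$H^2$-regularity up to the boundary for Bingham problems:\\ validity under perfect slip and failure under no slip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study second derivatives of Bingham flows in bounded $C^{3,1}$-domains of dimension two and three. Under the perfect slip condition we prove that the stationary velocity belongs to $H^2$ for every force in $L^2$ and every non-negative yield stress in $H^1$. This holds both for the pseudo-stress model and for the classical model based on the rate-of-strain tensor. It removes the assumption of Fukao and Kashiwabara that the yield stress vanishes on the boundary, and solves their open problem on constant yield stress. Under the no-slip condition we show that the corresponding statement for the classical model is false, in every such domain and for every positive constant yield stress. Strong solvability of the non-stationary problem with perfect slip follows from the first result.
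\end{abstract}
\maketitle

\section{Introduction}
A Bingham fluid moves rigidly as long as its stress stays below a given level $g\ge0$, the yield stress, and flows viscously above that level. In a bounded domain $\Omega\subset\mathbb R^d$ $(d=2,3)$ with boundary $\Gamma$, its slow stationary motion is governed by the \emph{Bingham--Stokes} system
\begin{align}
&-\dv(T^D-pI)=f,\qquad \dv u=0\quad\text{in }\Omega,\label{eq:strong}\\
&\begin{cases}
T^D=\nu E(u)+g\dfrac{E(u)}{|E(u)|}&\text{if }E(u)\ne0,\\
|T^D|\le g&\text{if }E(u)=0.
\end{cases}\label{eq:law}
\end{align}
Here $u$ is the velocity, $p$ the pressure, $f$ the external force and $\nu>0$ the viscosity. We allow two choices of $E$. The \emph{classical model} \cite[Chapter VI]{DL} has $E(u)=D(u):=(\nabla u+(\nabla u)^\top)/2$ and symmetric $T^D$. The \emph{pseudo-stress model} has $E(u)=\nabla u=(\partial u_i/\partial x_j)$. The system is completed by the perfect slip condition
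\begin{equation}\label{eq:slip}
u\cdot n=0,\qquad (T^Dn)_\tau=0\quad\text{on }\Gamma,
\end{equation}
where $n$ is the outer unit normal and $\tau$ indicates the tangential part, or by the no-slip condition $u=0$ on $\Gamma$.

Weak solutions in $H^1(\Omega)$ are provided by the theory of variational inequalities. We ask whether $f\in L^2(\Omega)$ implies $u\in H^2(\Omega)$, as it does for the Stokes system. Brezis \cite{Br71} proved this for the scalar problem of flow in a pipe, which has no pressure. For the system, interior $H^2$-regularity can be found in Fuchs and Seregin \cite{FS}. At the boundary, the best result we know is due to Fukao and Kashiwabara \cite[Corollary 3.1]{FK}. They obtain $u\in H^2(\Omega)$ for the pseudo-stress model with \eqref{eq:slip}, provided that $g\in H^1_0(\Omega)$. They leave constant $g$ as an open problem, and point out the difficulty of the no-slip case. The hypothesis $g\in H^1_0(\Omega)$ is still present in the later work \cite[Section 3.4]{Ka}. For fluids of power-law or Orlicz type, boundary estimates under perfect slip were obtained by Kaplick\'y and Tich\'y \cite{KT} and by M\'acha and Schwarzacher \cite{MS}. These assume a bounded ellipticity ratio, which \eqref{eq:law} does not have.

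Our two main results go in opposite directions.
\begin{itemize}
\item Under perfect slip, $u\in H^2(\Omega)$ for all $f\in L^2(\Omega)$ and all non-negative $g\in H^1(\Omega)$, in both models (Theorem \ref{thm:slip}). The estimate and the assumption on $\Omega$ are those of \cite{FK}.
\item Under no slip, the classical model is not $H^2$-regular. For every bounded $C^{3,1}$-domain and all constants $\nu,g>0$ there is $f\in L^2(\Omega)$ for which $u\notin H^2(\Omega)$ (Theorem \ref{thm:noslip}).
\end{itemize}
We do not decide the no-slip problem for the pseudo-stress model, nor for the classical model with a smooth force.

The first result rests on an inequality for arbitrary solenoidal fields with the slip condition, in the spirit of \cite{Br71}. As in \cite{FK,KT}, the slip condition makes derivatives of the pressure unnecessary. For the classical model all boundary terms then turn out to be of lower order. For the pseudo-stress model one curvature term survives, namely the obstruction identified in \cite[Remark 3.5(ii)]{FK}. We rewrite it as the integral of a nonlinear null Lagrangian, which is designed to be dominated pointwise by the dissipation of the singular diffusion.

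The second result uses a thin viscous layer at the wall. Such layers are familiar from formal asymptotics \cite{Ol,BCHHM}. In our construction a weak force, spread over a thick and slowly sheared region, transmits an oscillating normal stress to the wall. The layer responds with second derivatives that are much larger than the force in $L^2$.

Section \ref{sec:weak} contains the weak formulations, and Sections \ref{sec:slip} and \ref{sec:noslip} prove the two theorems. Section \ref{sec:evol} treats the non-stationary Bingham--Navier--Stokes problem. We use the same symbols for spaces of scalars, vectors and matrices. The inner product of $L^2(\Omega)$ is $(\cdot,\cdot)$, norms without a domain are taken over $\Omega$, and $|\cdot|$ is the Euclidean norm. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Weak formulations for the stationary problem}\label{sec:weak}
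Throughout, $\Omega$ is of class $C^{3,1}$. We set
\begin{gather*}
H_\sigma=\{v\in L^2(\Omega)\mid \dv v=0,\ v\cdot n=0\text{ on }\Gamma\},\qquad V_\sigma=H_\sigma\cap H^1(\Omega),\qquad V_{0,\sigma}=H_\sigma\cap H^1_0(\Omega),\\
W=\{v\in V_\sigma\cap H^2(\Omega)\mid (E(v)n)_\tau=0\text{ on }\Gamma\},
\end{gather*}
and let $\mathbb P$ be the orthogonal projection of $L^2(\Omega)$ onto $H_\sigma$. A weak solution of \eqref{eq:strong}--\eqref{eq:slip} is a field $u\in V_\sigma$ such that
\begin{equation}\label{eq:VI}
\nu(E(u),E(v-u))+(g,|E(v)|-|E(u)|)\ge(f,v-u)\qquad\forall v\in V_\sigma.
\end{equation}
The space $\mathcal R=\{v\in V_\sigma\mid E(v)=0\}$ is trivial unless $E=D$ and $\Omega$ is rotationally symmetric. By the inequalities of Poincar\'e and Korn, \eqref{eq:VI} is solvable if and only if $f\perp\mathcal R$. There is then exactly one solution $u\perp\mathcal R$, and it satisfies $\nu\|u\|_{H^1}\le C\|f\|_{L^2}$.

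The \emph{no-slip problem} is \eqref{eq:VI} with $V_{0,\sigma}$ in place of $V_\sigma$. It has a unique solution for each $f\in L^2(\Omega)$. For $E=D$, a field $u\in V_{0,\sigma}$ is this solution whenever there are a symmetric matrix field $\lambda$ and a function $p\in L^2(\Omega)$ with
\begin{equation}\label{eq:mult}
|\lambda|\le1,\qquad \lambda:D(u)=|D(u)|,\qquad -\dv(\nu D(u)+g\lambda)+\nabla p=f\quad\text{in }\mathcal D'(\Omega).
\end{equation}
To see this, test the equation with $v-u$.

We need one fact from the linear theory. A weak solution of the Stokes system with force in $L^2(\Omega)$ and with $v\cdot n=0$, $(D(v)n)_\tau\in H^{1/2}(\Gamma)$ belongs to $H^2(\Omega)$; see \cite[Theorem 1.2]{BdV} and also \cite{BS}. This covers $E=\nabla$ as well, because
\[
(\nabla v,\nabla w)=2(D(v),D(w))+\int_\Gamma v\cdot(\nabla n)w\qquad(v,w\in V_\sigma).
\]
Consequently, in both models,
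\begin{equation}\label{eq:lin}
\mathcal A:W\to H_\sigma,\quad \mathcal Av=v-\mathbb P\dv E(v),\quad\text{is an isomorphism.}
\end{equation}

\section{$H^2$-regularity for the stationary problem with perfect slip}\label{sec:slip}
\begin{thm}\label{thm:slip}
Let $\Omega$ be of class $C^{3,1}$, let $E=\nabla$ or $E=D$, let $f\in L^2(\Omega)$, and let $g\in H^1(\Omega)$ be non-negative. Then every solution $u$ of \eqref{eq:VI} belongs to $W$, and
\[
\nu\|u\|_{H^2}\le C\big(\|f\|_{L^2}+\|g\|_{H^1}+\nu\|u\|_{L^2}\big),\qquad C=C(\Omega).
\]
The last term can be omitted if $u\perp\mathcal R$, and in particular if $E=\nabla$.
\end{thm}

For $\epsilon\in(0,1]$ put $\lambda_\epsilon(v)=E(v)/\sqrt{|E(v)|^2+\epsilon^2}$. The theorem follows from the next proposition, in which $v$ is not assumed to solve any equation.

\begin{prop}\label{prop:key}
There are a bounded linear operator $\mathcal L:W\to H_\sigma$ and constants $c,C>0$, depending only on $\Omega$ and $E$, such that
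\begin{equation}\label{eq:key}
\big(\mathcal Av-\dv(g\lambda_\epsilon(v)),\mathcal Lv\big)\ge c\|v\|_{H^2}^2-C
\end{equation}
for all $v\in W$, all $\epsilon\in(0,1]$ and all non-negative $g\in C^1(\overline\Omega)$ with $\|g\|_{H^1}\le1$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:slip}]
Replacing $u$ by $\nu u$, we may take $\nu=1$. Put $F=f+u$. Then $u$ is the unique minimizer on $V_\sigma$ of
\[
J(v)=\tfrac12\|v\|_{L^2}^2+\tfrac12\|E(v)\|_{L^2}^2+(g,|E(v)|)-(F,v).
\]
By homogeneity in $(u,F,g)$, it suffices to show that $u\in W$ and $\|u\|_{H^2}\le C$ when $\|F\|_{L^2}+\|g\|_{H^1}\le1/2$. Choose non-negative $g_\epsilon\in C^1(\overline\Omega)$ with $\|g_\epsilon\|_{H^1}\le1$ and $g_\epsilon\to g$ in $H^1(\Omega)$, and define
\[
\mathcal N(v)=\mathcal Av-\mathbb P\dv(g_\epsilon\lambda_\epsilon(v))-\mathbb PF.
\]
For fixed $\epsilon$, the map $\mathcal N:W\to H_\sigma$ is weakly sequentially continuous. Indeed, along a weakly convergent sequence, $\lambda_\epsilon(v)$ is bounded in $H^1(\Omega)$ and converges in $L^2(\Omega)$. By \eqref{eq:key}, $(\mathcal N(v),\mathcal Lv)>0$ on a sphere $\|v\|_{H^2}=C_*$ whose radius is independent of $\epsilon$.

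Let $W_1\subset W_2\subset\cdots$ be finite-dimensional subspaces with dense union in $W$. Brouwer's theorem gives $v_k\in W_k$ with $\|v_k\|_{H^2}\le C_*$ and $\mathcal N(v_k)\perp\mathcal LW_k$. A weak limit point $u_\epsilon$ satisfies $\|u_\epsilon\|_{H^2}\le C_*$ and $\mathcal N(u_\epsilon)\perp\mathcal LW$. Taking $g=0$ in \eqref{eq:key} and scaling $v$, we get $(\mathcal Av,\mathcal Lv)\ge c\|v\|_{H^2}^2$. By \eqref{eq:lin} and the Lax--Milgram theorem, $\mathcal L\mathcal A^{-1}$ is onto $H_\sigma$. Hence $\mathcal N(u_\epsilon)=0$.

Since $(E(u_\epsilon)n)_\tau=(\lambda_\epsilon(u_\epsilon)n)_\tau=0$, integration by parts shows that $u_\epsilon$ minimizes the convex functional obtained from $J$ on replacing $(g,|E(v)|)$ by $(g_\epsilon,\sqrt{|E(v)|^2+\epsilon^2})$. As $\epsilon\to0$, a subsequence converges weakly in $W$ and strongly in $V_\sigma$. Its limit minimizes $J$ and so equals $u$. The last assertion follows from the $H^1$-estimate in Section \ref{sec:weak}.
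\end{proof}

It remains to prove Proposition \ref{prop:key}.

\subsection{Construction of the test function}
Let $\delta$ be the signed distance to $\Gamma$, positive in $\Omega$. It is $C^{3,1}$ near $\Gamma$. Extend $n$ to a field in $C^{2,1}(\overline\Omega)$ with $|n|\le1$ and with $n=-\nabla\delta$ near $\Gamma$. For constants $K,K'\ge1$ to be fixed later, and for $v\in W$, put
\[
G=KI-(K-1)\,n\otimes n\ \ge I,\qquad Y=(\nabla v)G.
\]
Tangential differentiation of $v\cdot n=0$ gives $((\nabla v)^\top n)_\tau=-(\nabla n)v$ on $\Gamma$. Hence
\[
(Y-Y^\top)n=((\nabla v)n)_\tau-K((\nabla v)^\top n)_\tau=z\quad\text{on }\Gamma,
\]
where $z:=K(\nabla n)v$ if $E=\nabla$, and $z:=(K+1)(\nabla n)v$ if $E=D$. Define
\[
\Xi=Y-Y^\top-z\otimes n+n\otimes z,\qquad \mathcal Lv=-\dv\Xi+K'v.
\]
The matrix $\Xi\in H^1(\Omega)$ is skew-symmetric and $\Xi n=0$ on $\Gamma$. Thus $\dv\Xi$ is orthogonal to all gradients, and $\mathcal Lv\in H_\sigma$.

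By a \emph{first-order expression} we mean a linear combination of the components of $v$ and $\nabla v$ with Lipschitz coefficients. Since $\dv v=0$, the difference $\dv\Xi-\dv Y$ is of this kind.

\subsection{Reduction to a single Jacobian}
Fix $v,g,\epsilon$ as in Proposition \ref{prop:key}. Write $\lambda=\lambda_\epsilon(v)$, $r=\sqrt{|E(v)|^2+\epsilon^2}$ and
\[
R(v)=1+(1+\|v\|_{H^1})\|v\|_{H^2}+\|v\|^2_{W^{1,8/3}(\Gamma)}.
\]
A quantity is \emph{of lower order} if its modulus is at most $C(\Omega,K)R(v)$. Equality up to such quantities is denoted by $\equiv$. Integration by parts gives $(\mathcal Av-\dv(g\lambda),v)\ge\|v\|_{L^2}^2$. As $|\lambda|\le1$, we obtain
\begin{equation}\label{eq:split}
(\mathcal Av-\dv(g\lambda),\mathcal Lv)\ge K'\|v\|_{L^2}^2+\mathcal I(1,E(v))+\mathcal I(g,\lambda)-CR(v),
\end{equation}
where $\mathcal I(h,S):=\int_\Omega h\dv S\cdot\dv\Xi$.

Cover $\overline\Omega$ by finitely many interior balls and boundary patches $U=\{y-tn(y)\mid y\in\Gamma',\ 0\le t<t_0\}$, with $\Gamma'\subset\Gamma$ open. It suffices to consider
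\[
(h,S)=(\zeta,E(v))\quad\text{and}\quad(h,S)=(\zeta g,\lambda),
\]
where $\zeta$ belongs to a subordinate smooth partition of unity. In a ball we use the Cartesian frame. In a boundary patch we use an orthonormal $C^{2,1}$-frame $e_1,\dots,e_d$ with $e_d=\nabla\delta$.

For the rest of this section, components refer to the frame, $\partial_i=e_i\cdot\nabla$, and $\nabla'=(\partial_1,\dots,\partial_{d-1})$. Repeated Latin indices are summed from $1$ to $d$, and Greek ones from $1$ to $d-1$. The components $A_{ij}=e_i\cdot\partial_jv$ of $\nabla v$ satisfy
\begin{equation}\label{eq:curl}
A_{ii}=0,\qquad \partial_kA_{ij}-\partial_jA_{ik}=O(|A|),
\end{equation}
and the last difference is a first-order expression. Let $E_{ij}$ be the components of $E(v)$ and consider the unit vector $\Lambda=((E_{ij}),\epsilon)/r\in\mathbb R^{d^2+1}$. Since $\Lambda\cdot\partial_k\Lambda=0$,
\begin{equation}\label{eq:diss}
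\partial_k\lambda_{ij}\,\partial_lE_{ij}=r\,\partial_k\Lambda\cdot\partial_l\Lambda,\qquad r|\nabla\Lambda|\le|\nabla A|.
\end{equation}
Finally, we write $\{F,H\}_{jk}=\partial_jF\,\partial_kH-\partial_kF\,\partial_jH$.

\begin{lem}\label{lem:jac}
Let $F,H\in H^1(U)$, and let $h$ be a $C^1$-function with compact support in the patch $U$ (the support may meet $\Gamma'$). Suppose that $j,k<d$, or that one of $F,H$ vanishes on $\Gamma'$. Then
\[
\Big|\int h\{F,H\}_{jk}\Big|\le C\int(|h|+|\nabla h|)\,|F|\,|\nabla H|.
\]
In an interior ball this holds without any condition on $j,k$ or the traces.
\end{lem}
\begin{proof}
By density we may take $H$ smooth, and vanishing on $\Gamma'$ if its trace does. Integrate by parts in
\[
\{F,H\}_{jk}=\partial_j(F\partial_kH)-\partial_k(F\partial_jH)-F[\partial_j,\partial_k]H.
\]
A boundary term arises only if exactly one of $j,k$ equals $d$. It is then $\pm\int_\Gamma hF\partial_\alpha H$ with $\alpha<d$, which is zero.
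\end{proof}

\begin{lem}\label{lem:red}
In a boundary patch,
\[
\mathcal I(h,S)\equiv\int h\,G_{kl}\,\partial_kS_{ij}\,\partial_lE_{ij}+\int h\{S_{d\alpha},A_{dd}\}_{\alpha d}.
\]
The last integral is of lower order unless $E=\nabla$ and $S=\lambda$. In an interior ball the formula holds without it.
\end{lem}
\begin{proof}
If $F$ is a first-order expression, then
\begin{equation}\label{eq:first}
\int hF\,\partial_kS_{ij}\equiv0.
\end{equation}
This is clear for $S=E(v)$. For $S=\lambda$, integration by parts and the trace theorem give the bound $C\|h\|_{H^1}\|F\|_{H^1}$. Also $\int(h+|\nabla h|)|S|(|v|+|\nabla v|+|\nabla^2v|)\equiv0$. Therefore \eqref{eq:curl} yields
\[
\mathcal I(h,S)\equiv\int hG_{kl}\,\partial_jS_{ij}\,\partial_kA_{il}\equiv\int hG_{kl}\big(\partial_kS_{ij}\,\partial_lA_{ij}+\{S_{ij},A_{il}\}_{jk}\big).
\]
In the first term we may replace $A_{ij}$ by $E_{ij}$, because $S$ is symmetric when $E=D$. In a ball, Lemma \ref{lem:jac} disposes of all the Jacobians.

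In a boundary patch $G=\operatorname{diag}(K,\dots,K,1)$, and Lemma \ref{lem:jac} disposes of the Jacobians with $j,k<d$. Those that remain are
\[
K\{S_{\gamma d},A_{\gamma\alpha}\}_{d\alpha}+K\{S_{dd},A_{d\alpha}\}_{d\alpha}+\{S_{\gamma\alpha},A_{\gamma d}\}_{\alpha d}+\{S_{d\alpha},A_{dd}\}_{\alpha d}.
\]
Put $\tilde b_\alpha=-v\cdot\partial_\alpha e_d$. Its derivatives are first-order expressions. On $\Gamma'$ we have
\[
S_{\gamma d}=0,\qquad A_{d\alpha}=\tilde b_\alpha,\qquad A_{\gamma d}=0\ \text{ if }E=\nabla,\qquad A_{\gamma d}=-\tilde b_\gamma\ \text{ if }E=D.
\]
After subtracting $\pm\tilde b$ where necessary, the first three terms are of lower order by Lemma \ref{lem:jac} and \eqref{eq:first}. The same applies to the fourth if $E=D$, since then $S_{d\alpha}=0$ on $\Gamma'$. It also applies if $S=\nabla v$, since then $S_{d\alpha}=\tilde b_\alpha$ on $\Gamma'$.
\end{proof}

The one remaining term is controlled by the following lemma.

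\begin{lem}\label{lem:curv}
Let $E=\nabla$ and $h=\zeta g$. There is $C_0=C_0(\Omega)$ such that, in each boundary patch,
\[
\int h\big(r|\partial_d\Lambda|^2+\{\lambda_{d\alpha},A_{dd}\}_{\alpha d}\big)\ge-C_0\int h\,r|\nabla'\Lambda|^2-C_0R(v).
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:key}, assuming Lemma \ref{lem:curv}]
Take $K=1$ if $E=D$, and $K=1+C_0$ if $E=\nabla$. Lemmas \ref{lem:red} and \ref{lem:curv}, together with \eqref{eq:diss}, give $\mathcal I(g,\lambda)\ge-CR(v)$. Every second derivative of $v$ is a linear combination of first derivatives of $E(v)$, so Lemma \ref{lem:red} also gives $\mathcal I(1,E(v))\ge c\|v\|_{H^2}^2-CR(v)$. The maps from $H^2(\Omega)$ to $H^1(\Omega)$ and to $W^{1,8/3}(\Gamma)$ are compact for $d\le3$. Thus, for every $\eta>0$,
\[
R(v)\le\eta\|v\|_{H^2}^2+C_\eta(1+\|v\|_{L^2}^2).
\]
Now \eqref{eq:key} follows from \eqref{eq:split} by choosing first $\eta$ small and then $K'$ large.
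\end{proof}

\subsection{Proof of Lemma \ref{lem:curv}}
We split $A$ into tangential and normal blocks, and normalize them:
\[
A=\begin{pmatrix}M&N\\ m^\top&a\end{pmatrix},\qquad \ell=\frac Nr,\quad\beta=\frac mr,\quad s=\frac ar,\quad\Sigma=\frac{M-aI}r,\quad\mu=\sqrt{1-|\beta|^2}.
\]
Thus $\mu\ge\epsilon/r$ is the length of the part of $\Lambda$ other than $\beta$. In particular $|\partial_j\mu|\le|\partial_j\Lambda|$. We abbreviate $\sigma=|\partial_d\Lambda|$ and $\{\cdot,\cdot\}_\alpha=\{\cdot,\cdot\}_{\alpha d}$. The integrand in the lemma is then $h(r\sigma^2+\{\beta_\alpha,a\}_\alpha)$.

Let $b$ be the trace of $\tilde b$, extended to $U$ as a constant along normals. Then $b$ is bounded and
\[
N=0,\quad m=b\quad\text{on }\Gamma',\qquad\|b\|_{W^{1,8/3}(\Gamma')}\le C\|v\|_{W^{1,8/3}(\Gamma)}.
\]
By Lemma \ref{lem:jac}, the integral of a Jacobian depends, up to lower-order terms, only on boundary values. We use this freedom to replace $\{\beta_\alpha,a\}_\alpha$ by an expression that has a pointwise lower bound.

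\subsubsection{A cut-off depending on the gradient}
Fix a smooth $\psi_0:\mathbb R\to[0,1]$ that vanishes on $(-\infty,1/2]$ and equals $1$ on $[3/4,\infty)$. Put
\[
\psi=\psi_0(|\beta|),\qquad\varphi=\psi_0(2|\beta|),\qquad\hat b=\frac b{\max\{|b|,\epsilon/8\}},\qquad P=I-\hat b\otimes\hat b.
\]
For a parameter $\theta\in(0,1/4]$, to be chosen depending only on $\Omega$, define non-negative functions $\xi,\Theta,\chi$ by
\begin{gather*}
\xi^2=\min\Big\{1,\ \frac{|P\beta|^2}{\theta^2\mu^2}+\Big(\frac{|m|}{|b|}-1\Big)_+^2+\Big(\frac\delta{|b|}\Big)^{2/3}\Big\},\\
\Theta^2=\frac{|\ell|^2}{\theta^2s^2\mu^2}+\varphi^2\xi^2,\qquad\chi=(1-\Theta^2)_+.
\end{gather*}
Here $\xi=1$ if $b=0$, and $\chi=0$ if $a=0$. On the set $Z=\{\varphi>0,\ \xi<1\}$ we have
\begin{equation}\label{eq:Z}
\epsilon\le r\le4|m|\le8|b|,\qquad\delta\le\xi^3|b|.
\end{equation}
So on $Z$ the matrix $P$ is an orthogonal projection and $|\nabla P|\le C|\nabla b|/|b|$. Moreover,
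\begin{equation}\label{eq:small}
\begin{aligned}
&\chi>0&&\Longrightarrow\quad|\ell|\le\theta\Theta|s|\mu,\\
&\chi>0,\ |\beta|\ge1/2&&\Longrightarrow\quad\text{the point lies in }Z,\quad\xi\le\Theta,\quad|P\beta|\le\theta\Theta\mu.
\end{aligned}
\end{equation}

For fixed $\epsilon$ and bounded $b$, these facts show that $\mu$ is bounded away from zero on $\{\chi>0\}$ and that $|b|\ge\epsilon/8$ on $Z$. Differentiating the definitions, one sees that $\chi a$ and $\chi N$ are Lipschitz functions of $(A,b,\delta^{2/3})$: the factor $1/|a|$ in the derivative of $\chi$ is compensated because $|N|\le|a|$ on $\{\chi>0\}$. Since $\delta^{2/3}\in H^1(U)$, both functions belong to $H^1(U)$. On $\Gamma'$ we have $\xi=0$ wherever $\varphi>0$. Hence
\begin{equation}\label{eq:traces}
\chi N=0,\qquad\chi a=a,\qquad\psi P\beta=0\qquad\text{on }\Gamma'.
\end{equation}

Derivatives of $b$ and $\delta$ will be measured by
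\[
\kappa_0=\mathbf 1_Z\,\frac{1+|\nabla b|}{|b|^{2/3}\delta^{1/3}},\qquad\kappa=1+|\nabla'\Lambda|+\kappa_0.
\]
By \eqref{eq:Z},
\begin{equation}\label{eq:db}
|\nabla b|/|b|\le\xi\kappa,\qquad|\partial_d(\delta/|b|)^{2/3}|\le\kappa\qquad\text{on }Z.
\end{equation}
Let $h^*(y)$ be the maximum of $h$ on the normal through $y\in\Gamma'$. Then $\int_{\Gamma'}(h^*)^4\le C\int h^3|\nabla h|\le C$, because $H^1(\Omega)\subset L^6(\Omega)$. Using \eqref{eq:Z} and H\"older's inequality, we find
\begin{equation}\label{eq:k0}
\int h\,r\kappa_0^2\le C\int_{\Gamma'\cap\{b\ne0\}}h^*(1+|\nabla b|)^2\Big(\int_0^{|b|}\frac{dt}{|b|^{1/3}t^{2/3}}\Big)\le CR(v).
\end{equation}

\subsubsection{Replacement of the Jacobian}
Define
\[
X=-\{\chi N_\gamma,\Sigma_{\gamma\alpha}\}_\alpha-\{\chi a,\beta_\alpha\}_\alpha+\{\chi aP_{\alpha\gamma},\psi\beta_\gamma\}_\alpha.
\]
We claim that
\begin{equation}\label{eq:replace}
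\Big|\int h\big(X-\{\beta_\alpha,a\}_\alpha\big)\Big|\le CR(v).
\end{equation}
Since $\partial_dP=0$, the product rule gives
\begin{align*}
X-\{\beta_\alpha,a\}_\alpha={}&-\{\chi N_\gamma,\Sigma_{\gamma\alpha}\}_\alpha+\{(1-\chi)a,\beta_\alpha\}_\alpha+\{\chi a,\psi(P\beta)_\alpha\}_\alpha\\
&+\partial_\alpha P_{\alpha\gamma}\,\partial_d(\chi a\psi\beta_\gamma).
\end{align*}
By \eqref{eq:Z} and \eqref{eq:small} we have $\chi\psi|a||\nabla P|\le C|\nabla b|$. In view of \eqref{eq:traces}, Lemma \ref{lem:jac} applies to the three Jacobians. With \eqref{eq:diss}, it bounds their contribution by $C\int(h+|\nabla h|)(|\nabla A|+|\nabla b|)$. In the last term we integrate by parts along the normals and use $|\partial_d\partial_\alpha P|=|[\partial_d,\partial_\alpha]P|\le C|\nabla P|$. This gives the bound $C\int_{\Gamma'}h|\nabla b|+C\int(h+|\nabla h|)|\nabla b|$, and \eqref{eq:replace} follows.

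\subsubsection{The pointwise estimate}
We shall show that, for a suitable $\theta=\theta(\Omega)$,
\begin{equation}\label{eq:point}
r\sigma^2+X\ge-Cr(\kappa^2+\sigma)\qquad\text{a.e.\ in }U.
\end{equation}
By \eqref{eq:diss}, $\int hr(1+\sigma)\le CR(v)$. Hence \eqref{eq:k0}, \eqref{eq:replace} and \eqref{eq:point} together prove Lemma \ref{lem:curv}.

Almost everywhere on $\{\chi=0\}$, the functions $\chi a$, $\chi N$ and their gradients vanish, so $X=0$. We therefore work on $\{\chi>0\}$, where $1-\chi=\Theta^2<1$. Constants are independent of $\theta$ unless they carry the subscript $\theta$. Put
\[
q=\nabla'\log r,\qquad q_d=\partial_d\log r,\qquad w=\kappa+\theta\Theta\sigma.
\]

\textbf{Step 1: consequences of \eqref{eq:curl}.} In block form, \eqref{eq:curl} gives
\begin{gather}
\partial_dM_{\gamma\alpha}=\partial_\alpha N_\gamma+O(r),\qquad\partial_da=-\partial_\gamma N_\gamma+O(r),\label{eq:c1}\\
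\partial_dm=\nabla'a+O(r),\qquad\partial_\alpha m_\gamma-\partial_\gamma m_\alpha=O(r).\label{eq:c2}
\end{gather}
Dividing \eqref{eq:c2} by $r$, we obtain
\begin{equation}\label{eq:c3}
\partial_d\beta+q_d\beta=sq+O(\kappa),\qquad q_\alpha\beta_\gamma-q_\gamma\beta_\alpha=O(\kappa).
\end{equation}
The vector $(M,a,\epsilon)$ has length at least $r\mu/2$, and its normal derivative is $q_d(M,a,\epsilon)+O(r\sigma)$. Since $|\nabla'N|\le r(\kappa+|\ell||q|)$, it follows from \eqref{eq:c1} that $\mu|q_d|\le C(\sigma+\kappa+|\ell||q|)$. By \eqref{eq:c3}, $|s||q|\le C(\sigma+\kappa+|q_d|)$. As $|\ell|\le\theta\mu|s|$, the term $|\ell||q|$ can be absorbed when $\theta$ is small. Thus
\begin{equation}\label{eq:q}
\mu(|s||q|+|q_d|)\le C(\sigma+\kappa).
\end{equation}
Together with \eqref{eq:small} and \eqref{eq:c1}, this yields
\begin{equation}\label{eq:N}
|N||q|+|\nabla'N|+|\partial_da|\le Crw,\qquad\partial_dN=r\big(\partial_d\ell+O(w)\big).
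\end{equation}

Suppose in addition that $|\beta|\ge1/2$. Then $|P\beta|(|s||q|+|q_d|+\sigma)\le Cw$ by \eqref{eq:small} and \eqref{eq:q}. The second relation in \eqref{eq:c3} gives $|\beta|^2q=(q\cdot\beta)\beta+O(\kappa)$, so $|s||Pq|\le Cw$. The first relation then gives $|P\partial_d\beta|\le Cw$. Using also \eqref{eq:db}, we conclude that
\begin{equation}\label{eq:P}
|aPq|+|P\nabla'a|\le Crw,\qquad|P\partial_d(\psi\beta)|\le Cw,\qquad|\nabla P|\le C\Theta\kappa\qquad\text{if }|\beta|\ge1/2.
\end{equation}
Where $|\beta|<1/2$, all terms below that contain $\psi\beta$ vanish.

\textbf{Step 2: terms in which $\chi$ is not differentiated.} Write
\begin{equation}\label{eq:X}
X=\chi X_0-\partial_\alpha\chi\,\omega_{\alpha d}+\partial_d\chi\,\omega_{\alpha\alpha},\qquad
\omega_{\alpha j}:=N_\gamma\partial_j\Sigma_{\gamma\alpha}+a\big(\partial_j\beta-P\partial_j(\psi\beta)\big)_\alpha,
\end{equation}
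where $X_0$ is $X$ with $\chi$ replaced by $1$. By \eqref{eq:diss}, \eqref{eq:c1} and \eqref{eq:c2},
\begin{equation}\label{eq:sigma}
r\sigma^2=\partial_d\ell\cdot\partial_dN+\partial_d\Sigma_{\gamma\alpha}\,\partial_\alpha N_\gamma+\partial_d\beta\cdot\nabla'a+O(r\sigma).
\end{equation}
The second and third terms on the right cancel against terms of $X_0$, and we are left with
\begin{align*}
r\sigma^2+X_0={}&(\partial_d\ell_\gamma+\partial_\alpha\Sigma_{\gamma\alpha})\,\partial_dN_\gamma+\partial_da\,\big(\partial_\alpha\beta_\alpha-P_{\alpha\gamma}\partial_\alpha(\psi\beta_\gamma)\big)\\
&+P\nabla'a\cdot P\partial_d(\psi\beta)+a\,\partial_\alpha P_{\alpha\gamma}\,\partial_d(\psi\beta_\gamma)+O(r\sigma).
\end{align*}
By \eqref{eq:N}, the first term equals $r(\partial_d\ell+O(w))\cdot(\partial_d\ell+O(w))\ge-Crw^2$. Estimating the others by \eqref{eq:N} and \eqref{eq:P}, we get
\begin{equation}\label{eq:X0}
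r\sigma^2+X_0\ge-Cr(w^2+\kappa\Theta\sigma+\sigma).
\end{equation}

\textbf{Step 3: two bounds for $\omega$.} We claim that
\begin{equation}\label{eq:omega}
|\omega_{\alpha j}|\le Cr|s|\mu\,|\partial_j\Lambda|,\qquad q_\alpha\omega_{\alpha d}\ge-Crw\sigma.
\end{equation}
Since $|N|\le r|s|\mu$, the first bound is clear when $|\beta|\le3/4$, for then $\mu\ge1/2$. When $|\beta|>3/4$ we have $\partial_j\beta-P\partial_j(\psi\beta)=(\hat b\cdot\partial_j\beta)\hat b$. In that case $|\hat b\cdot\beta|\ge1/2$ by \eqref{eq:small}, and
\[
(\hat b\cdot\beta)(\hat b\cdot\partial_j\beta)=-\mu\,\partial_j\mu-P\beta\cdot\partial_j\beta=O(\mu|\partial_j\Lambda|).
\]
This proves the first bound. For the second, we use $aq=\nabla'a+O(r\kappa)$ with \eqref{eq:N} and \eqref{eq:P}, and then \eqref{eq:sigma}:
\[
q_\alpha\omega_{\alpha d}=\nabla'a\cdot\partial_d\beta+O(rw\sigma)=r(\sigma^2-|\partial_d\ell|^2)+O(rw\sigma)\ge-Crw\sigma.
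\]

\textbf{Step 4: derivatives of $\chi$.} By the definition of $\Theta$,
\[
\Big|\partial_j\frac{|\ell|^2}{\theta^2s^2\mu^2}\Big|+\xi^2|\partial_j(\varphi^2)|\le C_\theta\frac{\Theta|\partial_j\Lambda|}{|s|\mu}.
\]
The remaining part $\varphi^2\partial_j(\xi^2)$ of $\partial_j(\Theta^2)$ vanishes a.e.\ outside $Z$. On $Z$ we have $\varphi^2\xi\le\Theta$ and $|\beta|\ge1/4$, and \eqref{eq:db} gives
\begin{gather*}
\Big|\partial_j\frac{|P\beta|^2}{\theta^2\mu^2}\Big|\le C_\theta\frac{\xi(|\partial_j\Lambda|+\kappa)}\mu,\qquad
\Big|\nabla'\Big(\frac\delta{|b|}\Big)^{2/3}\Big|\le C\xi\kappa,\qquad\Big|\partial_d\Big(\frac\delta{|b|}\Big)^{2/3}\Big|\le\kappa,\\
\partial_j\Big(\frac{|m|}{|b|}-1\Big)_+^2=2\frac{|m|}{|b|}\Big(\frac{|m|}{|b|}-1\Big)_+\big(\partial_j\log r+O(|\partial_j\Lambda|+\kappa)\big).
\end{gather*}
The factor in front of the last bracket lies in $[0,4\xi]$. We estimate $q_d$ by \eqref{eq:q}, but keep the term with $q$, whose sign matters. For some function $\varrho$ with $0\le\varrho\le4\Theta$ we obtain
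\[
|\nabla'\chi+\varrho q|\le C_\theta\frac{\Theta\kappa}{|s|\mu},\qquad|\partial_d\chi|\le C_\theta\frac{\Theta\sigma+\kappa}{|s|\mu}.
\]
By \eqref{eq:omega}, therefore,
\begin{equation}\label{eq:dchi}
-\partial_\alpha\chi\,\omega_{\alpha d}+\partial_d\chi\,\omega_{\alpha\alpha}\ge-Crw\Theta\sigma-C_\theta r\kappa(\Theta\sigma+\kappa).
\end{equation}

\textbf{Step 5: conclusion.} Write $r\sigma^2=\Theta^2r\sigma^2+\chi r\sigma^2$. Combining \eqref{eq:X}, \eqref{eq:X0} and \eqref{eq:dchi}, and inserting $w=\kappa+\theta\Theta\sigma$, we arrive at
\[
r\sigma^2+X\ge r\big[(1-C\theta)\Theta^2\sigma^2-C_\theta\kappa\Theta\sigma-C_\theta\kappa^2-C\sigma\big].
\]
Fix $\theta$ so small that \eqref{eq:q} holds and $C\theta\le1/2$. Young's inequality then gives \eqref{eq:point}. This proves Lemma \ref{lem:curv}, and with it Proposition \ref{prop:key} and Theorem \ref{thm:slip}.\qed

\section{Failure of $H^2$-regularity for the stationary problem with no slip}\label{sec:noslip}
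\begin{thm}\label{thm:noslip}
Let $\Omega\subset\mathbb R^d$ $(d=2,3)$ be any bounded domain of class $C^{3,1}$. Let $E=D$, let $\nu$ and $g$ be positive constants, and put $\varsigma=1/200$. Then there is $f\in L^{2+\varsigma}(\Omega)$ such that the solution $u$ of the no-slip problem belongs to $C^1(\overline\Omega)$ but not to $W^{2,2-\varsigma}(\Omega)$. In particular, $f\in L^2(\Omega)$ and $u\notin H^2(\Omega)$.
\end{thm}

The auxiliary notation of Section \ref{sec:slip} is no longer in force. Multiplying $u$ and $f$ by suitable constants, we may assume $\nu=2$ and $g=1/\sqrt2$. Where $D(u)\ne0$, the force in \eqref{eq:mult} is then
\[
\mathcal F[u,p]=-\Delta u-\frac1{\sqrt2}\dv\frac{D(u)}{|D(u)|}+\nabla p.
\]
We first construct flows in a half-plane for which $\mathcal F[u,p]$ is much smaller than $\nabla^2u$ in $L^2$. We then insert small copies of them into a fixed flow in $\Omega$. Fix an even function $\zeta\in C_0^\infty((-2,2))$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$.

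\subsection{A boundary layer in the half-plane}
Let $\eta>0$ be small. For $y\ge0$ put $\mathsf e(y)=\exp(-y/\eta^5)$ and
\begin{gather*}
B(y)=(2\eta^{10}-\eta^{12})\,\zeta(\eta^6y)\int_0^y(y-t)\zeta(t)\,dt,\qquad S(y)=\eta^{12}+B''(y),\\
k(y)=\zeta(\eta^6y)\int_0^yS(t)(1-\mathsf e(t))\,dt.
\end{gather*}
The functions $B,B',k,k'$ vanish at $y=0$ and for $y\ge2\eta^{-6}$. Direct differentiation gives, for $0\le i\le3$,
\begin{equation}\label{eq:zones}
\begin{aligned}
&0\le y\le1:&&S=2\eta^{10},\quad k,k'=O(\eta^{10}),\quad k''=2\eta^5\mathsf e,\quad k'''=-2\mathsf e;\\
&1\le y\le4:&&S\ge\eta^{12},\quad S^{(i)},k^{(i)}=O(\eta^{10});\\
&y\ge4:&&S=\eta^{12}+O(\eta^{16}),\quad B^{(i)}=O(\eta^{4+6i}),\quad k^{(i)}=O(\eta^{6+6i}).
\end{aligned}
\end{equation}
In particular, on the whole half-line,
\begin{equation}\label{eq:sizes}
B=O(\eta^4),\qquad B',B'',B'''=O(\eta^{10}),\qquad k,k',k''=O(\eta^5),\qquad k'''=O(1).
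\end{equation}

Let $\alpha_1,\alpha_2\in[0,1]$ be parameters with $\alpha_1=1$ or $\alpha_2=0$. Our model velocity is $U=(\psi_y,-\psi_x)$, where
\[
\psi(x,y)=\tfrac12\eta^{12}y^2+\alpha_1B(y)+\alpha_2\eta^7k(y)\sin x.
\]
With $F=k'/S$ and $H=\eta^7(k''+k)/S$, the model pressure $\Pi=\Pi(x,y;\alpha_2)$ is defined by
\[
\vartheta=\frac{\alpha_2\eta^7F\cos x}{1+\alpha_2H\sin x},\qquad\varpi=\vartheta-\alpha_2\eta^7\cos x,\qquad\Pi=\vartheta-2\zeta(y/2)\,\varpi.
\]
It vanishes if $\alpha_2=0$ or $y\ge2\eta^{-6}$.

\begin{lem}\label{lem:model}
For small $\eta$ we have, with constants independent of $\eta,\alpha_1,\alpha_2$,
\begin{gather}
|D(U)|\ge c\eta^{12},\qquad|\nabla^2U|\le C\eta^{-3}|D(U)|,\qquad|\nabla\Pi|+|\partial_{\alpha_2}\Pi|\le C,\label{eq:nondeg}\\
|\mathcal F[U,\Pi]|\le C\omega(y),\qquad\omega(y):=\eta^9\mathsf e(y)+\eta^{10}\mathbf 1_{[0,4]}(y)+\eta^{13}.\label{eq:force}
\end{gather}
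Moreover, $\partial_y^2U_1=-2\alpha_2\eta^7\mathsf e(y)\sin x$ for $y\le1$.
\end{lem}
The gain comes from comparing $\int_0^{2\eta^{-6}}\omega^2\,dy\le C\eta^{20}$ with $\int_0^1(\eta^7\mathsf e)^2\,dy\ge c\eta^{19}$.

\begin{proof}
We have $F=1-\mathsf e$ for $y\le4$, and \eqref{eq:zones} gives
\begin{equation}\label{eq:FH}
\begin{aligned}
&0\le y\le1:&&H=O(\eta^2\mathsf e+\eta^7),\quad H'=O(\eta^{-3}\mathsf e+\eta^7);\\
&1\le y\le4:&&H=O(\eta^5),\quad H'=O(\eta^3);\\
&y\ge4:&&H=O(\eta),\quad H'=O(\eta^7),\quad F=O(1),\quad F'=O(\eta^6).
\end{aligned}
\end{equation}
Hence $\vartheta,\vartheta_x,\partial_{\alpha_2}\vartheta=O(\eta^7)$ and $\vartheta_y=O(\eta^2\mathsf e+\eta^{10})$. This proves the bound on $\Pi$, and shows that $|\vartheta||\nabla\vartheta|\le C\omega$. The formula for $\partial_y^2U_1=\psi_{yyy}$ follows from \eqref{eq:zones}.

If $\alpha_2=0$, then $U$ is a parallel flow whose shear rate $\eta^{12}+\alpha_1B''$ is at least $\eta^{12}/2$. So $D(U)/|D(U)|$ is constant, $\mathcal F[U,\Pi]=(-\alpha_1B''',0)$, and all the claims follow.

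Now let $\alpha_1=1$. Then
\[
\gamma:=\psi_{yy}-\psi_{xx}=S(1+\alpha_2H\sin x)\ge S/2,\qquad\psi_{xy}=\gamma\vartheta.
\]
Together with \eqref{eq:zones}, this gives \eqref{eq:nondeg}. It also gives
\[
\frac{D(U)}{\sqrt2\,|D(U)|}=\frac1{\sqrt{1+4\vartheta^2}}\begin{pmatrix}\vartheta&1/2\\1/2&-\vartheta\end{pmatrix}.
\]
The divergence of this matrix is $(\vartheta_x,-\vartheta_y)+O(|\vartheta||\nabla\vartheta|)$. By the choice of $\Pi$,
\[
\mathcal F[U,\Pi]=\Big(-\Delta\psi_y-2\zeta(y/2)\varpi_x,\ \ \Delta\psi_x+2\partial_y\big[(1-\zeta(y/2))\varpi\big]\Big)+O(\omega).
\]
We examine the three zones in turn.

For $y\le1$ we have $\zeta(y/2)=1$ and $\varpi_x=\alpha_2\eta^7\mathsf e\sin x+O(\eta^7|H|)$. The two leading terms cancel:
\[
-\psi_{yyy}-2\varpi_x=O(\eta^9\mathsf e+\eta^{14}).
\]
The other third derivatives of $\psi$ are $O(\eta^{12}\mathsf e+\eta^{17})$.

For $1\le y\le4$, the function $\mathsf e$ is smaller than any power of $\eta$. By \eqref{eq:zones} and \eqref{eq:FH}, the quantities $\nabla^3\psi$, $\varpi$ and $\nabla\varpi$ are all $O(\eta^{10})$.

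For $y\ge4$ we have $\zeta(y/2)=0$, $\nabla^3\psi=O(\eta^{13})$ and $\varpi_y=O(\eta^7(|F'|+|H'|))=O(\eta^{13})$. This proves \eqref{eq:force}.
\end{proof}

\subsection{A background flow with small wall shear}
Points of $\overline\Omega$ are now written $\mathbf x$.

\begin{lem}\label{lem:back}
There are $u_0\in V_{0,\sigma}\cap C^2(\overline\Omega)$, a symmetric matrix field $\lambda_0$ and $f_0\in L^3(\Omega)$ that satisfy \eqref{eq:mult} with $p=0$ and have the following property. For every sufficiently small $t>0$ there is a point of $\Gamma$ at which $\nabla u_0=t\,e_1\otimes e_2$, where $e_1$ is a unit tangent vector and $e_2=-n$.
\end{lem}
\begin{proof}
After a translation, $\Omega$ contains a ball $\{|\mathbf x|<R_0\}$ that touches $\Gamma$ at a point $\mathbf x_0$. Put $\phi_0=(R_0^2-|\mathbf x|^2)/(2R_0)$, and let $\delta$ again be the signed distance to $\Gamma$. Then $\phi_0\le R_0-|\mathbf x|\le\delta$, and $\delta-\phi_0$ vanishes with its gradient at $\mathbf x_0$. For small $\varrho>0$ set
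\[
\phi=\phi_0+\zeta(|\mathbf x-\mathbf x_0|/\varrho)(\delta-\phi_0),\qquad w=(\varrho^2-|\mathbf x-\mathbf x_0|^2)_+^8,\qquad\mathcal O=\Omega\cap\{|\mathbf x-\mathbf x_0|<2\varrho\}.
\]
Then $\phi\le\delta$, with equality on the support of $w$. In $\mathcal O$ we have, uniformly in $\varrho$,
\[
|\phi|+|\nabla\phi+n(\mathbf x_0)|\le C\varrho,\qquad|\nabla^2\phi|\le C,\qquad|\nabla^iw|\le Cw^{1-i/8}\quad(i\le3).
\]
Let $J=n(\mathbf x_0)\otimes\tau_0-\tau_0\otimes n(\mathbf x_0)$, where $\tau_0$ is a unit tangent vector at $\mathbf x_0$. Choose a convex $\Phi\in C^3(\mathbb R)$ that equals $t_+^4$ for $t\le R_0/8$ and is affine for $t\ge R_0/4$. Define
\[
u_0=J\nabla\big(\Phi(\phi)+w\phi^2\big).
\]
This field is $C^2$, is solenoidal, and vanishes on $\Gamma$. On $\Gamma$ we have $\nabla u_0=2w\,(Jn)\otimes n$. The continuous function $2w|Jn|$ is positive at $\mathbf x_0$ and vanishes at distance $\varrho$ from it, so it takes all small positive values.

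It remains to construct $\lambda_0$. Write
\[
D(u_0)=\gamma_0\sym(J\nabla\phi\otimes\nabla\phi)+\mathcal E,\qquad\gamma_0=\Phi''(\phi)+2w\ge0,
\]
where $\mathcal E$ is the symmetric part of
\[
J\big[(\Phi'(\phi)+2w\phi)\nabla^2\phi+4\phi\sym(\nabla w\otimes\nabla\phi)+\phi^2\nabla^2w\big].
\]
Since $J$ is skew and $\nabla^2\phi_0=-I/R_0$, the field $\mathcal E$ vanishes in $\Omega$ outside $\mathcal O\cap\{\phi>0\}$. In that set $\gamma_0=12\phi^2+2w$, and
\[
|\mathcal E|\le C\gamma_0^{11/8},\qquad|\nabla\gamma_0|\le C\gamma_0^{1/2},\qquad|\nabla\mathcal E|\le C_\varrho\gamma_0^{7/8}.
\]
Thus $|\mathcal E/\gamma_0|\le C\gamma_0^{3/8}$ and $|\nabla(\mathcal E/\gamma_0)|\le C_\varrho\phi^{-1/4}$. Extended by zero, $\mathcal E/\gamma_0$ is therefore continuous in $\Omega$ and belongs to $W^{1,3}(\Omega)$. Put
\[
Q=\sym(J\nabla\phi\otimes\nabla\phi)+\mathcal E/\gamma_0,
\]
so that $D(u_0)=\gamma_0Q$. Fix $\varrho$ so small that $|Q|\ge1/2$ in $\mathcal O$. Then $Q/|Q|\in W^{1,3}(\mathcal O)$. In a neighborhood of $\Omega\setminus\mathcal O$ in $\Omega$,
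\[
\frac Q{|Q|}=\sqrt2\,\sym\Big(\frac{J\mathbf x}{|J\mathbf x|}\otimes\frac{\mathbf x}{|\mathbf x|}\Big),\qquad\dv\frac Q{|Q|}=\frac d{\sqrt2\,|\mathbf x|}\,\frac{J\mathbf x}{|J\mathbf x|}.
\]
Away from the origin the second formula holds in distributions, because the field is in $W^{1,1}_{\rm loc}$ even across the axis $\{J\mathbf x=0\}$ when $d=3$. Finally, let $\lambda_0=(1-\zeta(4|\mathbf x|/R_0))Q/|Q|$. Since $\gamma_0=0$ for $|\mathbf x|\le R_0/2$, we have $\lambda_0:D(u_0)=|D(u_0)|$. Moreover $f_0:=-\Delta u_0-\dv\lambda_0/\sqrt2$ belongs to $L^3(\Omega)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:noslip}}
For large $j$ put $\eta=\eta_j=2^{-j}$, and let $\mathbf x_j\in\Gamma$ be the point given by Lemma \ref{lem:back} for $t=\eta^{12}$. Define
\[
L=\eta^{28},\qquad l=L^{d-1}\eta^{39/2},\qquad R=L/l.
\]
Then
\begin{equation}\label{eq:scales}
R\ge\eta^{-19},\qquad l\ge\eta^{76},\qquad l^{d-2}R^{d-1}=\eta^{-39/2}.
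\end{equation}
Write $\mathbf x=\mathbf x_j+lX$. Let $X=(x,y,z)$ be orthonormal coordinates whose first two axes are the vectors $e_1,e_2$ of Lemma \ref{lem:back}, and let $X'=(x,z)$. If $d=2$, the third coordinate is omitted. For $|X'|\le5R$ the boundary is a graph $y=\rho(X')$, and the derivatives of $\rho$ of orders one to three are $O(L)$. Put
\begin{gather*}
Y=y-\rho(X'),\qquad\alpha_1(X')=\zeta\Big(\frac{|X'|}{2R}\Big),\qquad\alpha_2(X')=\zeta\Big(\frac{|X'|}R\Big),\\
\Psi(X)=\alpha_1(X')B(Y)+\alpha_2(X')\eta^7k(Y)\sin x,\\
v_j(\mathbf x)=l\,(\Psi_y,-\Psi_x,0)(X),\qquad p_j(\mathbf x)=\Pi(x,Y;\alpha_2(X')).
\end{gather*}
At every point $\alpha_1=1$ or $\alpha_2=0$. Extended by zero, $v_j\in V_{0,\sigma}\cap C^2(\overline\Omega)$ and $p_j\in C^1(\overline\Omega)$ are supported in
\[
K_j=\{\mathbf x\mid|X'|\le4R,\ 0\le Y\le2\eta^{-6}\}\subset\{|\mathbf x-\mathbf x_j|\le6L\}.
\]
By \eqref{eq:sizes}, $\|v_j\|_{C^1}\le C\eta^4$. Since $\nabla u_0$ is Lipschitz, $|\mathbf x_i-\mathbf x_j|\ge c|\eta_i^{12}-\eta_j^{12}|$. So the sets $K_j$, $j\ge j_0$, are disjoint if $j_0$ is large, and $D(u_0)\ne0$ near each of them.

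\textbf{Step 1: comparison with the model.} Let $\tilde u(X)=l^{-1}(u_0+v_j)(\mathbf x)$ and $\tilde p(X)=p_j(\mathbf x)$. Fix a point of $K_j$, and let $(U,\Pi)$ be the model flow whose constant parameters are the values of $\alpha_1,\alpha_2$ at that point. For $d=3$ we regard it as independent of $z$, with $U_3=0$. Evaluating $\tilde u,\tilde p$ at $X$ and $U,\Pi$ at $(x,Y)$, we have
\begin{equation}\label{eq:compare}
|\nabla\tilde u-\nabla U|+|\nabla^2\tilde u-\nabla^2U|\le C\eta^{28},\qquad|\nabla\tilde p-\nabla\Pi|\le C\eta^{19}.
\end{equation}
Indeed, the error in the velocity has three sources.
\begin{itemize}
\item The rescaled $u_0$ has gradient $\eta^{12}e_1\otimes e_2+O(L)$ and second derivatives $O(l)$.
\item Terms containing a derivative of $\rho$ are $O(L)$, by \eqref{eq:sizes}.
\item The other terms in $\nabla^2\Psi$ and $\nabla^3\Psi$ that contain a derivative of $\alpha_1$ or $\alpha_2$ are $O(\eta^{10}/R+R^{-2})=O(\eta^{29})$, again by \eqref{eq:sizes}.
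\end{itemize}
The error in the pressure gradient is $O(L+1/R)$ by \eqref{eq:nondeg}.

The expression $\dv(D(u)/|D(u)|)$ is linear in $\nabla^2u$, with coefficients that are smooth and homogeneous of degree $-1$ in $D(u)$. Hence \eqref{eq:nondeg} and \eqref{eq:compare} imply $D(\tilde u)\ne0$ and
\[
|\mathcal F[\tilde u,\tilde p]-\mathcal F[U,\Pi]|\le C\eta^{28}\Big(1+\frac1{|D(U)|}+\frac{|\nabla^2U|}{|D(U)|^2}\Big)+C\eta^{19}\le C\eta^{13}.
\]

\textbf{Step 2: size of the force and of the second derivatives.} On $K_j$ put $f_j=\mathcal F[u_0+v_j,p_j]=l^{-1}\mathcal F[\tilde u,\tilde p]$. By Step 1 and \eqref{eq:force}, $|f_j|\le Cl^{-1}\omega(Y)$. Using $\omega\le1$ and \eqref{eq:scales}, we obtain
\begin{equation}\label{eq:cost}
\int_{K_j}|f_j|^{2+\varsigma}\le Cl^{d-2-\varsigma}R^{d-1}\eta^{20}\le C\eta^{1/2-76\varsigma}=C\eta^{3/25}.
\end{equation}
On the other hand, consider the set where $|X'|\le R$, $0<Y<\eta^5$ and $|\sin x|\ge1/2$. Its measure in the variable $\mathbf x$ is at least $cl^dR^{d-1}\eta^5$. On this set, Lemma \ref{lem:model} and \eqref{eq:compare} give $|\nabla^2(u_0+v_j)|\ge c\eta^7/l$. Therefore
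\begin{equation}\label{eq:gain}
\int_{K_j}|\nabla^2(u_0+v_j)|^{2-\varsigma}\ge cl^{d-2+\varsigma}R^{d-1}\eta^{19}\ge c\eta^{-3/25}.
\end{equation}

\textbf{Step 3: summation.} Let $u=u_0+\sum_{j\ge j_0}v_j$. The series converges in $C^1(\overline\Omega)$. Let $f=f_j$ on $K_j$ for $j\ge j_0$, and $f=f_0$ elsewhere. By \eqref{eq:cost}, $f\in L^{2+\varsigma}(\Omega)$.

Consider a partial sum $u^{(m)}=u_0+\sum_{j=j_0}^mv_j$. Replace $\lambda_0$ by $D(u^{(m)})/|D(u^{(m)})|$ on $K_{j_0},\dots,K_m$. This changes $\lambda_0$ by a $C^1$-field supported in these sets. Hence $u^{(m)}$ satisfies \eqref{eq:mult} with the pressure $\sum_{j=j_0}^mp_j$ and with the force that equals $f_j$ on these sets and $f_0$ elsewhere. These forces converge to $f$ in $L^2(\Omega)$. Passing to the limit in the variational inequality, we see that $u$ is the solution of the no-slip problem with force $f$. Since $u=u_0+v_j$ on $K_j$, \eqref{eq:gain} shows that $u\notin W^{2,2-\varsigma}(\Omega)$.\qed

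\begin{rem}
As $u\in C^1(\overline\Omega)$, the convection term $(u\cdot\nabla)u$ is bounded and can be added to $f$. Thus $u$ is also a steady solution of the no-slip Bingham--Navier--Stokes problem with a force in $L^2(\Omega)$. So $H^2$-regularity fails for that problem too, whether stationary or not.
\end{rem}

\section{$H^2$-regularity for the non-stationary problem}\label{sec:evol}
We return to the perfect slip condition and to either choice of $E$. The passage from a stationary estimate to strong solvability is known \cite{FK,Ka}. We include a short proof for time-independent $g$, which also covers the case $\mathcal R\ne\{0\}$.

\begin{thm}\label{thm:evol}
Let $\Omega$, $E$ and $g$ be as in Theorem \ref{thm:slip}, let $f\in L^2(0,T;L^2(\Omega))$, and let $u_0\in V_\sigma$. There are $T_*\in(0,T]$ and a unique
\[
u\in H^1(0,T_*;H_\sigma)\cap L^2(0,T_*;W),\qquad u(0)=u_0,
\]
such that, for a.a.\ $t\in(0,T_*)$, the field $u(t)$ solves \eqref{eq:VI} with the force $f-u'-(u\cdot\nabla)u$. If $d=2$, one may take $T_*=T$.
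\end{thm}
\begin{proof}
Put $j(v)=\frac\nu2\|E(v)\|_{L^2}^2+(g,|E(v)|)$ on $V_\sigma$, and $j=+\infty$ on $H_\sigma\setminus V_\sigma$. This functional is convex and lower semicontinuous, and $j(u_0)<\infty$. By \cite[Th\'eor\`eme 3.6]{Br73}, for each $h\in L^2(0,T_*;H_\sigma)$ the problem $u'+\partial j(u)\ni h$, $u(0)=u_0$, has a unique solution in $H^1(0,T_*;H_\sigma)$. Moreover, $j(u)$ is absolutely continuous and
\begin{equation}\label{eq:energy}
\|u'\|_{L^2}^2+\frac d{dt}j(u)=(h,u').
\end{equation}
We abbreviate $L^q(0,T_*;X)$ to $L^qX$. Constants may now depend on $\nu,g,u_0,f,T$, but not on $T_*$. Korn's inequality, \eqref{eq:energy} and Theorem \ref{thm:slip} give $\|u\|_{L^\infty H^1}+\|u\|_{L^2H^2}\le C(1+\|h\|_{L^2L^2})$. By Agmon's inequality,
\[
\|u\|_{L^2L^\infty}\le CT_*^{1/4}(1+\|h\|_{L^2L^2}).
\]
For small $T_*$, the map $h\mapsto\mathbb P(f-(u\cdot\nabla)u)$ therefore preserves the closed ball of radius $1+\|f\|_{L^2(0,T;L^2(\Omega))}$ in $L^2H_\sigma$. For two data $h_1,h_2$, monotonicity and integration by parts give, respectively,
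\begin{gather*}
\|u_1-u_2\|_{L^\infty L^2}\le C\|h_1-h_2\|_{L^2V_\sigma'},\\
\|(u_1\cdot\nabla)u_1-(u_2\cdot\nabla)u_2\|_{L^2V_\sigma'}\le(\|u_1\|_{L^2L^\infty}+\|u_2\|_{L^2L^\infty})\|u_1-u_2\|_{L^\infty L^2}.
\end{gather*}
So for small $T_*$ the map is a contraction in the metric of $L^2V_\sigma'$, in which the ball is complete. Its fixed point is the required solution. The same two estimates, applied on short intervals, prove uniqueness.

Let $d=2$. Taking $v=0$ in the inequality bounds $u$ in $L^\infty L^2\cap L^2H^1$. Combining $\|u\|_{L^\infty}^2\le C\|u\|_{L^2}\|u\|_{H^2}$ with Theorem \ref{thm:slip} and Young's inequality, we get
\[
\|(u\cdot\nabla)u\|_{L^2}^2\le\tfrac14\|u'\|_{L^2}^2+C(1+\|f\|_{L^2}^2+\|\nabla u\|_{L^2}^4).
\]
Then \eqref{eq:energy} yields $\frac d{dt}j(u)\le C(1+\|f\|_{L^2}^2)+C\|\nabla u\|_{L^2}^2(1+j(u))$. By Gronwall's inequality $u$ stays bounded in $V_\sigma$, so it extends to $[0,T]$.
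\end{proof}

\begin{rem}
Theorems 4.1 and 4.2 of \cite{FK} treat $E=\nabla$ with time-dependent $g$. Their proofs use the condition $g|_\Gamma=0$ only through the stationary result \cite[Corollary 3.1]{FK}. With Theorem \ref{thm:slip} in its place, both hold with $H^1(\Omega)$ instead of $H^1_0(\Omega)$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{BCHHM} N.~J. Balmforth, R.~V. Craster, D.~R. Hewitt, S.~Hormozi, A.~Maleki, Viscoplastic boundary layers, J. Fluid Mech. 813 (2017) 929--954.

\bibitem{BdV} H.~Beir\~ao da Veiga, Regularity for Stokes and generalized Stokes systems under nonhomogeneous slip-type boundary conditions, Adv. Differential Equations 9 (2004) 1079--1114.

\bibitem{BS} D.~Breit, S.~Schwarzacher, The Stokes problem with Navier boundary conditions in irregular domains, arXiv:2502.06433.

\bibitem{Br71} H.~Brezis, Monotonicity methods in Hilbert spaces and some applications to nonlinear partial differential equations, in: Contributions to Nonlinear Functional Analysis, Academic Press, 1971, pp. 101--156.

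\bibitem{Br73} H.~Brezis, Op\'erateurs Maximaux Monotones et Semi-groupes de Contractions dans les Espaces de Hilbert, North-Holland, 1973.

\bibitem{DL} G.~Duvaut, J.~L. Lions, Inequalities in Mechanics and Physics, Springer, 1976.

\bibitem{FS} M.~Fuchs, G.~Seregin, Variational Methods for Problems from Plasticity Theory and for Generalized Newtonian Fluids, Springer, 2000.

\bibitem{FK} T.~Fukao, T.~Kashiwabara, $H^2$-regularity for stationary and non-stationary Bingham problems with perfect slip boundary condition, arXiv:2404.18333.

\bibitem{KT} P.~Kaplick\'y, J.~Tich\'y, Boundary regularity of flows under perfect slip boundary conditions, Cent. Eur. J. Math. 11 (2013) 1243--1263.

\bibitem{Ka} T.~Kashiwabara, Local-in-time strong solvability of Navier--Stokes type variational inequalities by Rothe's method, arXiv:2601.09190.

\bibitem{MS} V.~M\'acha, S.~Schwarzacher, Global continuity and BMO estimates for non-Newtonian fluids with perfect slip boundary conditions, Rev. Mat. Iberoam. 37 (2021) 1115--1173.

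\bibitem{Ol} J.~G. Oldroyd, Two-dimensional plastic flow of a Bingham solid: a plastic boundary-layer theory for slow motion, Proc. Cambridge Philos. Soc. 43 (1947) 383--395.
\end{thebibliography}
\end{document}
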